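\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\N{\mathbb N}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\matr{\R^{3\times3}}\def\SL{\mathsf{SL}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cP{\mathcal P}\def\cV{\mathcal V}
\def\cW{\mathcal W}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\eps{\varepsilon}\def\ho{\mathrm{hom}}\def\dd{\,\mathrm d}
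\def\M{\mathrm M}\def\wk{\rightharpoonup}\def\tW{\widetilde W}
\DeclareMathOperator{\Diss}{Diss}
\DeclareMathOperator{\dist}{dist}

\title[Homogenization of evolutions in finite plasticity]{Homogenization of quasistatic evolutions\\ in finite plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the effective quasistatic behavior of a periodic composite in finite-strain elastoplasticity, when the plastic strain is free to oscillate on the scale of the microstructure. The limit is a local rate-independent system. Its internal variable ranges in a canonical compactification of the set of periodic plastic strains, and its energy and dissipation are given by cell formulas. We prove that its energetic solutions are exactly the limits of approximate solutions of the microscopic problem. No convexity is assumed, and models without gradient regularization are included.
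\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the macroscopic response of elastoplastic composites that undergo large strains under slowly varying loads. We start from a rate-independent model with periodic coefficients and find the evolution problem that takes its place as the period vanishes.

Consider a body $\Omega\subset\R^3$ with deformation $y$ and plastic strain $P$, the latter taking values in a compact set $K\subset\SL(3)$. The model consists of the energy and the dissipation distance
\begin{align}
\cE_\eps(t,y,P)&\coloneqq\int_\Omega\Big[W\Big(\frac x\eps,\nabla yP^{-1}\Big)+H\Big(\frac x\eps,P\Big)+\kappa\eps^q|\nabla P|^q\Big]\dd x-\langle\ell(t),y\rangle,\label{Eeps}\\
\cD_\eps(P,R)&\coloneqq\int_\Omega D\Big(\frac x\eps,P,R\Big)\dd x,\label{Deps}
\end{align}
where $\kappa\ge0$ and $q>1$. Our main result, Theorem~\ref{main}, provides a system of the form
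\begin{equation}\label{limit}
\begin{aligned}
\cE(t,y,z)&\coloneqq\int_\Omega\big[W_\ho(\nabla y,z)+H_\ho(z)\big]\dd x-\langle\ell(t),y\rangle,\\
\cD(z,z')&\coloneqq\int_\Omega D_\ho(z,z')\dd x,
\end{aligned}
\end{equation}
whose energetic solutions are precisely the limits of approximate energetic solutions of \eqref{Eeps}--\eqref{Deps}. The internal variable $z$ takes values in a compact metrizable space that depends on the material alone, and the three densities are limits of periodic cell formulas. When $\kappa=0$ and the coefficients are constant, the theorem gives the relaxation of unregularized finite plasticity along general loading histories.

The product $\nabla yP^{-1}$ is the elastic strain in the multiplicative decomposition of Kr\"oner and Lee, and evolutions are understood in the energetic sense of \cite{MTL,MR}. {\sc Davoli, Gavioli \& Pagliari} \cite{DGP} computed the $\Gamma$-limit of the stored energy when the weight $\kappa\eps^q$ is replaced by $1$ and $q>3$. Their result is static. Moreover, their regularization forces the plastic strains to converge uniformly, so that in the limit all constituents of a cell carry the same plastic strain. In \eqref{Eeps} the internal length of the material is comparable with the period, or is zero. One phase may then yield while another stays elastic, and new microstructure may form on every scale between the period and the size of the body, cf.~\cite{OR,CHM}.

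For small strains the problem is convex, and the effective evolution is posed on a single cell; see \cite{MT,SV} for hardening, \cite{Ha} for gradient plasticity, and \cite{FGi} for perfect plasticity. For large strains one cell is insufficient already in elasticity \cite{Br,Mu}. Incremental cell problems are used in computations \cite{MSL}, but the only evolutionary homogenization result that we know in this regime concerns layered single-slip materials with a rigid phase \cite{DK}. The relaxation of homogeneous materials meets the same obstacle. A single time increment can be handled by quasiconvexification, whereas the following ones depend on the geometry of the microstructure already formed. Models based on Young measures are studied in \cite{Mi,DDMM,Fi}, where this geometry is not part of the state. Exact descriptions are available in special cases, such as single slip \cite{CT} or simple shear \cite{Or}. The closest precedent for our state variable is the use of the $G$-closure in brittle damage \cite{FGa}.

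The proof has two parts. First, we compactify the set of periodic plastic strains so that every plastic transition between two limit points can be performed starting from \emph{any} approximation of the first one. This makes $D_\ho$ a quasi-distance and allows us to chain time steps. Regarding two states as equal when no future process tells them apart is an idea of {\sc Noll} \cite{No}. Second, we show that, near almost every point, an arbitrary sequence of plastic strains responds as its own periodic repetition does, both to elastic unloading and to further plastic flow. This supplies the mutual recovery sequences required in the scheme of \cite{MRS}. The model for this step is the local character of the $G$-closure, see \cite{Ra,BB} for convex energies. For the approximation of a given solution by time-discrete ones we follow the idea of \cite{MRi}.

\subsection*{Outline}
Section~\ref{sec:math} contains the assumptions and the statements. In Section~\ref{sec:pre} we collect some tools, construct the state space, and show by an example that Young measures determine neither the energy nor the dissipation. Theorem~\ref{main} is proved in Section~\ref{sec:hom}, which ends with the existence of homogenized evolutions and the convergence of stresses.

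\section{Mathematical setting and results}\label{sec:math}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and let $\Gamma_D\subset\partial\Omega$ have positive area. We fix a load $\ell\in C^1([0,T];H^1(\Omega;\R^3)^*)$ and set
\[
\cY\coloneqq\{y\in H^1(\Omega;\R^3):y(x)=x\text{ on }\Gamma_D\}.
\]
Cubes are open, with sides parallel to the axes, and $|A|$ is the Lebesgue measure of $A$. The letter $c$ denotes positive constants that depend only on the data. Given $\eps_k\to0$, we write $\cE_k$ for $\cE_{\eps_k}$, and similarly for the other functionals.

The functions $W$, $H$, $D$ are nonnegative, Carath\'eodory, and $\Z^3$-periodic in $x$. The following conditions hold for a.e.~$x$. On the elastic energy density $W\colon\R^3\times\matr\to[0,+\infty)$ we assume:
\begin{enumerate}[label=\textbf{E\arabic*:},ref=E\arabic*]
\item\label{E1} $c^{-1}|F|^2-c\le W(x,F)\le c(1+|F|^2)$.
\item\label{E2} $|W(x,F)-W(x,F')|\le c(1+|F|+|F'|)|F-F'|$.
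\end{enumerate}
On the admissible plastic strains and the hardening we assume:
\begin{enumerate}[label=\textbf{H\arabic*:},ref=H\arabic*]
\item\label{H1} $K\subset\SL(3)$ is compact and contains $I$, and $H(x,\cdot)$ is bounded and Lipschitz on $K$, uniformly in $x$.
\item\label{H2} If $\kappa>0$, there is a Lipschitz map $\gamma\colon[0,1]\times K\to K$ with $\gamma(0,G)=I$ and $\gamma(1,G)=G$.
\end{enumerate}
On the dissipation we assume:
\begin{enumerate}[label=\textbf{D\arabic*:},ref=D\arabic*]
\item\label{D1} $D(x,\cdot,\cdot)$ satisfies the triangle inequality on $K$.
\item\label{D2} $c^{-1}|G-G'|\le D(x,G,G')\le c|G-G'|$ for $G,G'\in K$.
\end{enumerate}
The growth of $W$ and the compactness of $K$ are as in \cite{DGP}. They allow frame indifference, but exclude a blow-up of $W$ as $\det F\to0$. Condition \ref{H2} holds for small geodesic balls around $I$, and for $\kappa=0$ the set $K$ is arbitrary. Conditions \ref{D1}--\ref{D2} cover left-invariant Finsler distances on $\SL(3)$, which need not be symmetric.

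We call a nonnegative Carath\'eodory function $f(x,F)$ a \emph{standard integrand} if it satisfies the bounds in \ref{E1}; for families of integrands the constant is understood to be uniform. Set $\tW(x,F,G)\coloneqq W(x,FG^{-1})$. These integrands are standard for $G\in K$, and
\begin{equation}\label{lip}
|\tW(x,F,G)-\tW(x,F',G')|\le c(1+|F|+|F'|)|F-F'|+c(1+|F|^2)|G-G'|.
\end{equation}
For $U\subset\Omega$ open we write
\[
\cW_\eps(y,P,U)\coloneqq\int_U\tW\Big(\frac x\eps,\nabla y,P\Big)\dd x,\qquad
\cH_\eps(P,U)\coloneqq\int_U\Big[H\Big(\frac x\eps,P\Big)+\kappa\eps^q|\nabla P|^q\Big]\dd x,
\]
and define $\cD_\eps(P,R,U)$ likewise. Here $\cH_\eps(P,U)=+\infty$ if $\kappa>0$ and $P\notin W^{1,q}(U;K)$. We omit $U$ when $U=\Omega$. The energy of the best plastic increment from $P$ is
\[
\cV_\eps(y,P)\coloneqq\inf_{R\in L^\infty(\Omega;K)}\big[\cW_\eps(y,R)+\cH_\eps(R)+\cD_\eps(P,R)\big].
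\]
Finally, $\Diss_\eps(P;t)$ is the supremum of $\sum_i\cD_\eps(P(t_{i-1}),P(t_i))$ over the partitions of $[0,t]$.

\begin{definition}\label{def:sol}
Let $\delta\ge0$. A pair $(y,P)\colon[0,T]\to\cY\times L^\infty(\Omega;K)$, with $y$ measurable, is a \emph{$\delta$-solution} of $(\cE_\eps,\cD_\eps)$ if for every $t$ and all $(\tilde y,\tilde P)\in\cY\times L^\infty(\Omega;K)$
\begin{gather}
\cE_\eps(t,y(t),P(t))\le\cE_\eps(t,\tilde y,\tilde P)+\cD_\eps(P(t),\tilde P)+\delta,\tag{S}\label{S}\\
\cE_\eps(t,y(t),P(t))+\Diss_\eps(P;t)\le\cE_\eps(0,y(0),P(0))-\int_0^t\langle\dot\ell,y\rangle\dd s+\delta.\tag{E}\label{E}
\end{gather}
It is an \emph{energetic solution} if this holds with $\delta=0$ and with equality in \eqref{E}.
\end{definition}

Energetic solutions exist in regularized polyconvex models \cite{MM}, but cannot be expected in general. Approximate incremental minimization from a stable state always produces $\delta$-solutions with $\delta$ as small as we wish, see Subsection~\ref{sec:cor}.

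We turn to the cell problems. A \emph{pattern} is a measurable map $P\colon\R^3\to K$ that is $N\Z^3$-periodic for some $N\in\N$. Let $\cP$ be the set of patterns, and let $\M[\cdot]$ denote the mean value of a periodic function. We define
\begin{gather*}
W_\#(F,P)\coloneqq\inf_u\M\big[\tW(\cdot,F+\nabla u,P)\big],\qquad
H_\#(P)\coloneqq\M\big[H(\cdot,P)+\kappa|\nabla P|^q\big],\\
D_\#(P,R)\coloneqq\M\big[D(\cdot,P,R)\big],
\end{gather*}
where $u$ ranges over the maps in $H^1_{\rm loc}(\R^3;\R^3)$ having some integer period, and $H_\#$ may be infinite. We also let $\nu_P$ be the probability measure on $\T^3\times K$ given by $\int\varphi\dd\nu_P=\M[\varphi(\cdot,P)]$.

A \emph{compactification} of $\cP$ is a compact metrizable space $Z$ together with a map $\iota\colon\cP\to Z$ with dense range; $\iota$ need not be injective. We write $P_n\to z$ for $\iota(P_n)\to z$, and set
\begin{equation}\label{HD}
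\begin{aligned}
H_\ho(z)&\coloneqq\inf\big\{\liminf_nH_\#(P_n):P_n\to z\big\},\\
D_\ho(z,z')&\coloneqq\inf\big\{\liminf_nD_\#(P_n,R_n):P_n\to z,\ R_n\to z'\big\}.
\end{aligned}
\end{equation}

\begin{theorem}\label{state}
There is a compactification $(Z,\iota)$ of $\cP$, unique up to homeomorphism, with the following properties.
\begin{enumerate}[(a)]
\item If $P_n\to z$, the limit $W_\ho(F,z)\coloneqq\lim_nW_\#(F,P_n)$ and the weak-$*$ limit $\nu_z\coloneqq\lim_n\nu_{P_n}$ exist and do not depend on the sequence.
\item If $P_n\to z$ and $z'\in Z$, there are patterns $R_n\to z'$ such that
\[
D_\#(P_n,R_n)\to D_\ho(z,z'),\qquad H_\#(R_n)\to H_\ho(z').
\]
\item If $(Z',\iota')$ is any compactification satisfying (a) and (b), then $\iota=\pi\circ\iota'$ for a continuous map $\pi\colon Z'\to Z$.
\end{enumerate}
Moreover, $W_\ho$ is continuous, $H_\ho$ and $D_\ho$ are lower semicontinuous, and $D_\ho$ satisfies the triangle inequality and vanishes exactly on the diagonal.
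\end{theorem}

Let $\cZ$ be the set of measurable maps $\Omega\to Z$. Formula \eqref{limit} now defines a rate-independent system on $\cY\times\cZ$, for which $\Diss$ and energetic solutions are defined as above. We also set
\[
V_\ho(F,z)\coloneqq\min_{z'\in Z}\big[W_\ho(F,z')+H_\ho(z')+D_\ho(z,z')\big],
\]
and denote by $\cW(y,z)$, $\cH(z)$, $\cV(y,z)$ the integrals over $\Omega$ of $W_\ho(\nabla y,z)$, $H_\ho(z)$, $V_\ho(\nabla y,z)$.

\begin{definition}\label{def:gen}
A sequence $\{P_k\}\subset L^\infty(\Omega;K)$ \emph{generates} $z\in\cZ$ if
\begin{enumerate}
\item $\varphi(x/\eps_k,P_k(x))\to\int\varphi\dd\nu_{z(x)}$ weakly-$*$ in $L^\infty(\Omega)$ for all $\varphi\in C(\T^3\times K)$;
\item $\cW_k(\cdot,P_k)$ and $\cV_k(\cdot,P_k)$ $\Gamma$-converge on $\cY$, with respect to weak convergence in $H^1$, to $\cW(\cdot,z)$ and $\cV(\cdot,z)$, respectively.
\end{enumerate}
\end{definition}

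Thus $z$ predicts the two-scale distribution of the plastic strains and the response of the body to any further deformation, with or without plastic flow. Our main result is the following.

\begin{theorem}\label{main}
Assume \ref{E1}--\ref{E2}, \ref{H1}--\ref{H2}, \ref{D1}--\ref{D2}, and let $\eps_k\to0$.
\begin{enumerate}[(i)]
\item Let $(y_k,P_k)$ be $\delta_k$-solutions of $(\cE_k,\cD_k)$ with $\delta_k\to0$. There are a subsequence and an energetic solution $(y,z)$ of $(\cE,\cD)$ such that for every $t\in[0,T]$
\begin{equation}\label{conv}
\begin{gathered}
P_k(t)\text{ generates }z(t),\qquad\Diss_k(P_k;t)\to\Diss(z;t),\\
\cE_k(t,y_k(t),P_k(t))\to\cE(t,y(t),z(t)),
\end{gathered}
\end{equation}
and $y(t)$ is a weak cluster point of $\{y_k(t)\}$ in $H^1$. If $P_k(0)\equiv I$, we can take $z(0)\equiv\iota(I)$.
\item Conversely, let $(y,z)$ be an energetic solution of $(\cE,\cD)$. There are $\delta_k\to0$ and $\delta_k$-solutions $(y_k,P_k)$ of $(\cE_k,\cD_k)$ such that \eqref{conv} holds for every $t$, and $y_k(t)\wk y(t)$ in $H^1$ for a.e.~$t$. If $z(0)\equiv\iota(I)$, we can take $P_k(0)\equiv I$.
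\end{enumerate}
\end{theorem}

We do not claim that the limit in (i) is unique, nor that the solutions in (ii) can be made exact. The approximations in (ii) are assembled, for each $k$, from finitely many patterns. In this sense periodic cells of increasing size capture every macroscopic history of the composite.

\begin{coro}\label{cor}
Under the same assumptions, the following hold.
\begin{enumerate}[(i)]
\item If $(y_0,\iota(I))$ satisfies the stability condition for $(\cE,\cD)$ at $t=0$, there is an energetic solution of $(\cE,\cD)$ with this initial value.
\item Suppose that $\partial_FW(x,\cdot)$ exists and is Lipschitz, uniformly in $x$. In Theorem~\ref{main}(i), fix $t$ and a subsequence along which $y_k(t)\wk y(t)$. Then the stresses converge:
\[
\partial_F\tW\Big(\frac x{\eps_k},\nabla y_k(t),P_k(t)\Big)\wk\partial_FW_\ho(\nabla y(t),z(t))\quad\text{in }L^2(\Omega;\matr),
\]
and the derivative on the right exists a.e.~in $\Omega$.
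\end{enumerate}
\end{coro}

\section{Preliminaries}\label{sec:pre}

\subsection{Variational and measure-theoretic tools}
We will use four classical facts.
\begin{enumerate}[label=\textbf{F\arabic*:},ref=F\arabic*]
\item\label{F1} For functionals on $\cY$ bounded below by $c^{-1}\|\nabla y\|_{L^2}^2-c$, weak $\Gamma$-convergence coincides with $\Gamma(L^2)$-convergence. It is induced by a metric on the lower semicontinuous envelopes, and it implies the convergence of infima and of almost minimizers, also after subtracting $\langle\ell(t),\cdot\rangle$ \cite[Chapters 6--8 and 10]{DM}.
\item\label{F2} For a standard integrand $f$, the functional $\int_\Omega f(x,\nabla y)\dd x$ is sequentially weakly lower semicontinuous on $H^1$ if and only if $f(x,\cdot)$ is quasiconvex for a.e.~$x$ \cite{AF}.
\item\label{F3} Let $a_k$ be measurable maps into a compact metric space. The set $L(s)$ of cluster points of $\{a_k(s)\}$ is a measurable multifunction, since $\dist(\xi,L(s))=\liminf_k\dist(\xi,a_k(s))$. Hence it has a measurable selection, which may be chosen to minimize a given Carath\'eodory function on $L(s)$ \cite[Theorems 18.5 and 18.19]{AB}.
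\item\label{F4} A lower semicontinuous function on $X\times Z$, with $X$ metrizable, admits a Borel selection of minimizers in the second variable \cite[Proposition 7.33]{BS}.
\end{enumerate}
By \ref{F4},
\begin{equation}\label{Vmin}
\cV(y,z)=\min_{z'\in\cZ}\big[\cW(y,z')+\cH(z')+\cD(z,z')\big].
\end{equation}
By \ref{F1}, Definition~\ref{def:gen} can be written as $\Theta_k(P_k)\to\Theta(z)$ in a metric space. Here $\Theta_k(P)$ consists of the image of the Lebesgue measure under $x\mapsto(x,x/\eps_k,P(x))\in\overline\Omega\times\T^3\times K$ and of the envelopes of $\cW_k(\cdot,P)$ and $\cV_k(\cdot,P)$, and $\Theta(z)$ is the corresponding triple for $z$. Subsequence and diagonal arguments therefore apply to this notion.

If $f$ is a standard integrand with period $L$ in $x$, we let $f_\#(F)$ be the infimum of $\M[f(\cdot,F+\nabla u)]$ over the maps $u$ whose period is a multiple of $L$. If $f$ is quasiconvex and independent of $x$, then $f_\#=f$.

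\begin{lemma}\label{pert}
Let $f_k,f_k'$ be standard integrands, and set $r_{k,\Lambda}(x)\coloneqq\sup_{|F|\le\Lambda}|f_k(x,F)-f_k'(x,F)|$.
\begin{enumerate}[(a)]
\item Let $U$ be a bounded Lipschitz domain, and suppose that $r_{k,\Lambda}\to0$ in $L^1(U)$ for every $\Lambda$. If $u_k\wk u$ in $H^1(U;\R^3)$, then along a subsequence there are $v_k\in u+H^1_0(U;\R^3)$ such that $v_k\wk u$, $\{|\nabla v_k|^2\}$ is equi-integrable, and
\[
\int_Uf_k'(x,\nabla v_k)\dd x\le\int_Uf_k(x,\nabla u_k)\dd x+o(1).
\]
\item Let $f_k,f'_k,u_k$ have a common period, with $\M[|\nabla u_k|^2]$ bounded and $\M[r_{k,\Lambda}]\to0$ for every $\Lambda$. Fix $F$. Along a subsequence there are $v_k$, whose periods are multiples of the given ones, such that $\sup_k\M[|\nabla v_k|^2 1_{\{|\nabla v_k|>\Lambda\}}]\to0$ as $\Lambda\to\infty$ and
\[
\M[f_k'(\cdot,F+\nabla v_k)]\le\M[f_k(\cdot,F+\nabla u_k)]+o(1).
\]
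In particular, $(f_k)_\#(F)-(f'_k)_\#(F)\to0$ along the whole sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The decomposition lemma \cite[Lemma 1.2]{FMP} gives, along a subsequence, $w_k\wk u$ with $\{|\nabla w_k|^2\}$ equi-integrable and $|\{w_k\ne u_k\}|\to0$. Set $v_k\coloneqq u+\psi_k(w_k-u)$, with cut-off functions such that $|\{\psi_k\ne1\}|\to0$ and $\|\nabla\psi_k\|_{L^\infty}\|w_k-u\|_{L^2}\to0$. Then $v_k$ has the same properties as $w_k$, and
\[
\int_Uf_k'(x,\nabla v_k)\le\int_Uf_k(x,\nabla u_k)+\int_Ur_{k,\Lambda}+c\int_{\{v_k\ne u_k\}\cup\{|\nabla v_k|>\Lambda\}}(1+|\nabla v_k|^2).
\]
Let $k\to\infty$ and then $\Lambda\to\infty$.

(b) Take a multiple $L_k$ of the period so large that $L_k^{-1}u_k(L_kx)\to0$ in $L^2((0,1)^3)$. Apply (a) to $Fx+L_k^{-1}u_k(L_kx)$ and to the rescaled integrands, scale back, and extend periodically. The last claim follows by applying this to almost minimizers along any subsequence, and then exchanging $f_k$ and $f_k'$.
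\end{proof}

For a cube $A$ of side $r$ and $\theta\in(0,1/2)$, let $A^\theta\coloneqq\{x\in A:\dist(x,\partial A)<\theta r\}$, so that $|A^\theta|\le6\theta|A|$. We say that $R\in L^\infty(A;K)$ is \emph{clamped} if either $\kappa=0$, or $R\in W^{1,q}(A;K)$ and $R=I$ on $\partial A$. Clamped maps can be extended by $I$, or periodically, without creating jumps in the gradient term.

\begin{lemma}\label{clamp}
Let $n\coloneqq\lfloor\theta r/\eps\rfloor\ge1$ and $\cH_\eps(R,A)<+\infty$. There is a clamped $R'$, equal to $R$ on $A\setminus A^\theta$, such that
\[
\cH_\eps(R',A)\le\Big(1+\frac cn\Big)\cH_\eps(R,A)+c|A^\theta|.
\]
\end{lemma}

\begin{proof}
We may suppose $\kappa>0$. One of the layers $\{i\eps<\dist(\cdot,\partial A)<(i+1)\eps\}$, $0\le i<n$, carries at most $1/n$ of the energy. Set $R'\coloneqq\gamma(\psi,R)$ with $\psi\coloneqq\min\{1,(\dist(\cdot,\partial A)/\eps-i)^+\}$. In that layer $\kappa\eps^q|\nabla R'|^q\le c(1+\kappa\eps^q|\nabla R|^q)$, and elsewhere $R'$ equals $I$ or $R$.
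\end{proof}

\subsection{The space of microstructures}

\begin{proof}[Proof of Theorem~\ref{state}]
\emph{Construction.} Endow $\cP$ with the distance $\M[|P-R|]$, which is comparable to $D_\#$. Let $\cB$ be the Banach algebra of bounded, uniformly continuous real functions on $\cP$. It contains $P\mapsto\int\varphi\dd\nu_P$ for $\varphi\in C(\T^3\times K)$. It contains $W_\#(F,\cdot)$, by \eqref{lip} and Lemma~\ref{pert}(b). By the triangle inequality it also contains the Lipschitz functions
\[
H^\lambda(P)\coloneqq\inf_{R\in\cP}\big[H_\#(R)+\lambda D_\#(P,R)\big],\qquad
\mathsf T\phi(P)\coloneqq\inf_{R\in\cP}\big[\phi(R)+D_\#(P,R)\big],
\]
for $\lambda\in\N$ and $\phi\in\cB$. Let $\cA$ be the smallest closed unital subalgebra of $\cB$ that contains all the functions $\int\varphi\dd\nu_P$, $W_\#(F,\cdot)$, $H^\lambda$ and is invariant under $\mathsf T$.

By Jensen's inequality and \eqref{lip}, $W_\#(\cdot,P)$ satisfies \ref{E1}--\ref{E2} uniformly in $P$. Since $\mathsf T$ is nonexpansive in the supremum norm, it follows that $\cA$ is separable. Let $\{\phi_n\}$ be dense in $\cA$, set $\iota(P)\coloneqq(\phi_n(P))_n$, and let $Z$ be the closure of $\iota(\cP)$ in $\R^\N$. This set is compact, and the Stone--Weierstrass theorem identifies $\cA$ with $C(Z)$. Property (a) and the continuity of $W_\ho$ follow.

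Fix a metric $\rho$ on $Z$. As each $\phi_n$ is uniformly continuous, so is $\iota$. Thus there is a continuous nondecreasing $\omega$ with $\omega(0)=0$ such that
\begin{equation}\label{mod}
\rho(\iota(P),\iota(R))\le\omega(D_\#(P,R)),\qquad\rho(z,z')\le\omega(D_\ho(z,z')).
\end{equation}
In particular, $D_\ho$ vanishes exactly on the diagonal. Lower semicontinuity of $H_\ho$ and $D_\ho$ is immediate from \eqref{HD}.

\emph{Proof of (b).} Let $\psi_\lambda\coloneqq\lambda\rho(\cdot,z')\in\cA$. For all $P_n'\to z$ and $R'_n\to z'$, the continuity of $\mathsf T\psi_\lambda$ on $Z$ gives
\[
\mathsf T\psi_\lambda(z)=\lim_n\mathsf T\psi_\lambda(P_n')\le\liminf_nD_\#(P_n',R_n').
\]
Hence $\mathsf T\psi_\lambda(z)\le D_\ho(z,z')$. Now take the given sequence $P_n\to z$. For each $\lambda$ and all large $n$ there is $R_n$ with
\[
\lambda\rho(\iota(R_n),z')+D_\#(P_n,R_n)\le D_\ho(z,z')+1/\lambda.
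\]
Letting $\lambda=\lambda_n\to\infty$ slowly, we get $R_n\to z'$ and, by \eqref{HD}, $D_\#(P_n,R_n)\to D_\ho(z,z')$.

If $H_\ho(z')=+\infty$ we are done. Otherwise, note that $H^\lambda(z')\le H_\ho(z')$, because $H^\lambda\le H_\#$ and $H^\lambda$ is continuous on $Z$. So for large $n$ there is $\tilde R_n$ with
\[
H_\#(\tilde R_n)+\lambda D_\#(R_n,\tilde R_n)\le H_\ho(z')+1/\lambda.
\]
Letting again $\lambda\to\infty$ slowly, we have $D_\#(R_n,\tilde R_n)\to0$. By \eqref{mod} and \eqref{HD}, the sequence $\tilde R_n$ has all the required properties. Applying (b) twice yields the triangle inequality for $D_\ho$.

\emph{Proof of (c).} In any compactification satisfying (b), let $\phi$ be continuous, $\alpha\in\{0,1\}$, $\lambda>0$, and $P_n\to z$. Then
\begin{equation}\label{infconv}
\inf_{R\in\cP}\big[\phi(R)+\alpha H_\#(R)+\lambda D_\#(P_n,R)\big]\to\min_{z'}\big[\phi(z')+\alpha H_\ho(z')+\lambda D_\ho(z,z')\big],
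\end{equation}
with the convention $0\cdot\infty=0$. Indeed, the upper bound follows from (b), and the lower bound from compactness and \eqref{HD}. As this holds for every sequence $P_n\to z$, the right-hand side is continuous in $z$. Consequently, the elements of $\cB$ of the form $\phi\circ\iota'$ with $\phi\in C(Z')$ form a closed $\mathsf T$-invariant algebra containing the generators of $\cA$. Thus $\phi_n=\phi_n'\circ\iota'$ with $\phi_n'\in C(Z')$, and $\pi\coloneqq(\phi'_n)_n$ is the required map. For two compactifications satisfying (a)--(c), the resulting maps are inverse to each other by density.
\end{proof}

\begin{remark}\label{rem:V}
Set $V_\#(F,P)\coloneqq\inf_{R\in\cP}[W_\#(F,R)+H_\#(R)+D_\#(P,R)]$. By \eqref{infconv}, $V_\#(F,P_n)\to V_\ho(F,z)$ whenever $P_n\to z$. Both $W_\ho$ and $V_\ho$ are continuous and satisfy \ref{E1}--\ref{E2}, uniformly in $z$. We also have $H_\ho(\iota(I))=H_\#(I)$: property (b) with $P_n\equiv I$ and $z'=\iota(I)$ gives $R_n$ with $\M[|R_n-I|]\to0$, and $H_\#(R_n)\ge\M[H(\cdot,R_n)]\to H_\#(I)$.
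\end{remark}

\begin{example}[Two slip systems]\label{ex}
Let $\kappa=0$, $H=0$, $W(F)=|F-I|^2$, and
\[
K=\{I+e_3\otimes p:p\in\{0,e_1,e_2\}\},\qquad D(G,G')=1\text{ for }G\ne G'.
\]
Then $\tW(F,G)$ is comparable to $|F-G|^2$. Consider the shears $F_1=I+\frac13e_3\otimes e_1$ and $F_2=F_1+\frac13e_3\otimes e_2$, and identify patterns with the vector fields $p$.

Let $\chi$ be the $3$-periodic indicator function of $(0,1)$. The patterns $\chi(x_1)e_1$ and $\chi(x_2)e_1$ have the same measure $\nu$. Yet $W_\#(F_1,\cdot)$ vanishes on the first and is positive on the second, whose oscillating part is orthogonal to gradients. So $\nu_z$ does not determine the energy.

Now suppose $W_\ho(F_1,z_1)=W_\ho(F_2,z_2)=0$, and let $p_n\to z_1$, $r_n\to z_2$. Up to errors vanishing in mean square, $p_n=\frac13e_1+\nabla u_n$ and $r_n=\frac13(e_1+e_2)+\nabla v_n$ with $u_n,v_n$ periodic. The limit volume fractions of $0,e_1,e_2$ are thus $(\frac23,\frac13,0)$ and $(\frac13,\frac13,\frac13)$, and the optimal transport cost between them is $\frac13$. However, minors are null Lagrangians, so
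\[
\M\big[(p_n\cdot e_1)(r_n\cdot e_2)-(p_n\cdot e_2)(r_n\cdot e_1)\big]\to\tfrac19.
\]
A fraction $\frac19$ therefore passes from $e_1$ to $e_2$, and at least the same fraction must pass from $0$ to $e_1$. Hence $D_\ho(z_1,z_2)\ge\frac13+\frac19=\frac49$.

The bound is attained. Writing $\{\cdot\}$ for the fractional part, take $p=e_1$ where $\{x_1\}<\frac13$ and $p=0$ elsewhere. Take $r_n=e_2$ where $\{(2x_2-x_1)/n\}<\frac13$; in the rest, take $r_n=e_1$ where $\{x_1\}<\frac12$ and $r_n=0$ otherwise. These are compatible laminates of first and second order, so $W_\#(F_1,p)=0$ and $W_\#(F_2,r_n)\to0$, while $D_\#(p,r_n)=\frac49$. The existing microstructure thus causes a latent hardening that the Wasserstein distance between Young measures does not see.
\end{example}

\section{Homogenization of quasistatic evolutions}\label{sec:hom}

By a \emph{dyadic cube} of level $j$ we mean a cube $2^{-j}(m+(0,1)^3)$, $m\in\Z^3$, contained in $\Omega$. Let $\Omega_j$ be the union of those of level $j$. For a.e.~$x\in\Omega$ and all large $j$, one of them contains $x$; we call it $A_j(x)$.

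In the first two subsections a sequence $\{P_k\}\subset L^\infty(\Omega;K)$ is fixed, and we treat two cases at once. In the \emph{frozen case} and in the \emph{incremental case} we set, respectively,
\begin{align*}
\cG_k(u,R,U)&\coloneqq\cW_k(u,P_k,U),&(G_\#,G_\ho)&\coloneqq(W_\#,W_\ho),\\
\cG_k(u,R,U)&\coloneqq\cW_k(u,R,U)+\cH_k(R,U)+\cD_k(P_k,R,U),&(G_\#,G_\ho)&\coloneqq(V_\#,V_\ho).
\end{align*}
In the frozen case $R$ plays no role and can be taken equal to $I$.

\subsection{Integral representation}
If $\kappa>0$, minimizing over $R$ does not produce an integral functional, so we argue directly with Dirichlet problems, in the spirit of \cite{BFM}. For a cube $A\subset\Omega$, let
\[
m_k(F,A)\coloneqq\inf\big\{\cG_k(Fx+u,R,A):u\in H^1_0(A;\R^3),\ R\text{ clamped}\big\}.
\]

\begin{proposition}\label{intrep}
Up to a subsequence, there is a standard integrand $g$ on $\Omega$, quasiconvex in $F$ for a.e.~$x$, with the following properties.
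\begin{enumerate}[(a)]
\item If $U\subset\Omega$ is open and $u_k\wk u$ in $H^1(U;\R^3)$, then for all $R_k$
\[
\int_Ug(x,\nabla u)\dd x\le\liminf_k\cG_k(u_k,R_k,U).
\]
\item For every $y\in H^1(\Omega;\R^3)$ there are $y_k\wk y$, with $y_k-y\in H^1_0(\Omega;\R^3)$, and $R_k$ such that $\cG_k(y_k,R_k,\Omega)\to\int_\Omega g(x,\nabla y)\dd x$.
\item If $A$ is dyadic and $A_k\subset A$ are cubes with $|A\setminus A_k|\to0$, then
\[
\limsup_km_k(F,A_k)\le\int_Ag(x,F)\dd x.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Jensen's inequality and \eqref{lip}, $m_k(\cdot,A)/|A|$ satisfies \ref{E1}--\ref{E2} uniformly. Extending competitors by $(0,I)$, we see that for disjoint cubes $B_i\subset A$
\begin{equation}\label{sub}
m_k(F,A)\le\sum_im_k(F,B_i)+c(1+|F|^2)\Big|A\setminus\bigcup_iB_i\Big|.
\end{equation}
Along a subsequence, $m_k(F,A)\to m(F,A)$ for all $F$ and all dyadic $A$. Set $g_j(x,F)\coloneqq m(F,A_j(x))/|A_j(x)|$ on $\Omega_j$. By \eqref{sub}, $g_j(\cdot,F)$ is a bounded submartingale on each dyadic cube. Hence, for a.e.~$x$, $g_j(x,\cdot)$ converges locally uniformly to a function $g(x,\cdot)$ satisfying \ref{E1}--\ref{E2}.

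Given $u\in H^1$, let $F_A$ be the mean of $\nabla u$ on $A$, and let $F_j(x)\coloneqq F_{A_j(x)}$. Then $F_j\to\nabla u$ in $L^2$. By \ref{E2} and dominated convergence,
\begin{equation}\label{gj}
\int g_j(x,F_j)\dd x\to\int g(x,\nabla u)\dd x,
\end{equation}
where we integrate over a dyadic cube, or over $\Omega_j$ on the left and $\Omega$ on the right.

(a) Since $\cG_k$ is nonnegative and additive in $U$, it suffices to consider a dyadic cube $U$. We may assume that the lower limit is a finite limit $L$. By Lemma~\ref{pert}(a), applied with $f_k=f_k'$ equal to the elastic integrand, we may also assume that $\{|\nabla u_k|^2\}$ is equi-integrable.

Let $A\subset U$ be dyadic of side $r=2^{-j}$, and let $a$ be the affine map with gradient $F_A$ and with the same mean on $A$ as $u$. Set $\chi\coloneqq\min\{1,\dist(\cdot,\partial A)/(\theta r)\}$. We test $m_k(F_A,A)$ with $\chi(u_k-a)$ and with the map $R_k'$ from Lemma~\ref{clamp}:
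\begin{align*}
m_k(F_A,A)\le{}&(1+o(1))\,\cG_k(u_k,R_k,A)\\
&+c\int_{A^\theta}\big(1+|F_A|^2+|\nabla u_k|^2\big)\dd x+\frac c{\theta^2r^2}\int_A|u_k-a|^2\dd x.
\end{align*}
Sum over $A$ and let $k\to\infty$. By equi-integrability and Poincar\'e's inequality,
\[
\int_Ug_j(x,F_j)\dd x\le L+\sigma(\theta)+c\,\theta^{-2}\|\nabla u-F_j\|_{L^2(U)}^2,
\]
where $\sigma$ is independent of $j$ and $\sigma(0+)=0$. Let $j\to\infty$ and then $\theta\to0$.

(b) Define $F_A$ from $y$. On each cube $A$ of level $j$, choose a pair $(u_k^j,R_k^j)$ attaining $m_k(F_A,A)$ up to $|A|/k$, and extend it by $(0,I)$ outside $\Omega_j$. Then $\|\nabla u_k^j\|_{L^2}\le c(1+\|\nabla y\|_{L^2})$ and $\|u^j_k\|_{L^2}\le c2^{-j}\|\nabla u^j_k\|_{L^2}$. By \eqref{lip},
\begin{align*}
\limsup_k\cG_k(y+u_k^j,R_k^j,\Omega)\le{}&\int_{\Omega_j}g_j(x,F_j)\dd x+c\int_{\Omega\setminus\Omega_j}(1+|\nabla y|^2)\dd x\\
&+c(1+\|\nabla y\|_{L^2})\|\nabla y-F_j\|_{L^2(\Omega_j)}.
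\end{align*}
A diagonal argument, \eqref{gj} and (a) give the claim. In particular, $\int_\Omega g(x,\nabla y)\dd x$ is a $\Gamma$-limit on $H^1$, so $g$ is quasiconvex by \ref{F2}.

(c) The cubes of level $j$ that are compactly contained in $A$ lie in $A_k$ for large $k$. Apply \eqref{sub}, and let $k\to\infty$ and then $j\to\infty$.
\end{proof}

\subsection{Characterization of the limiting energy densities}
For every dyadic cube $A$, fix cubes $A_k\subset A$ with vertices in $\eps_k\Z^3$ and $|A\setminus A_k|\to0$; they exist for large $k$. Let $P_k^A\in\cP$ be the periodic extension of the restriction of $P_k(\eps_k\,\cdot)$ to $A_k/\eps_k$.

\begin{theorem}\label{local}
Suppose that $P_k^A\to z_A$ in $Z$ for every dyadic cube $A$. Let $z\in\cZ$ be such that $z(x)$ is a cluster point of $\{z_{A_j(x)}\}_j$ for a.e.~$x$. Then $\{P_k\}$ generates $z$, and
\begin{equation}\label{Hlsc}
\cH(z)\le\liminf_k\cH_k(P_k).
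\end{equation}
Moreover, Proposition~\ref{intrep} holds for the whole sequence, with $g(x,F)=G_\ho(F,z(x))$.
\end{theorem}

\begin{proof}
The hypotheses are inherited by subsequences. It thus suffices to identify $g$ along any subsequence given by Proposition~\ref{intrep}, and then to treat the Young measure and \eqref{Hlsc}.

\emph{Step 1: upper bound.} Competitors for $m_k(F,A_k)$ can be rescaled and extended periodically, so $G_\#(F,P_k^A)\le m_k(F,A_k)/|A_k|$. By Theorem~\ref{state}(a), Remark~\ref{rem:V} and Proposition~\ref{intrep}(c),
\begin{equation}\label{up}
G_\ho(F,z_A)\le\fint_Ag(x,F)\dd x.
\end{equation}

\emph{Step 2: replacement on one block.} Fix a dyadic $A$, a cube $A'\Subset A$, and $\eta,\Lambda>0$. We claim that the following holds for all large $k$. For every $R$ and every $u$ with $\int_{A_k}|\nabla u|^2\le\Lambda$, there is $v\in u+H^1_0(A_k;\R^3)$ such that
\begin{equation}\label{block}
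\int_{A_k}g(x,\nabla v)\dd x\le\cG_k(u,R,A_k)+c\int_{A_k\setminus A'}(1+|\nabla u|^2)\dd x+\eta,
\end{equation}
where $c$ depends only on the growth of $g$.

Otherwise there are counterexamples $(u_k,R_k)$ along a subsequence. Take a cube $A''$ with $A'\Subset A''\Subset A$. After adding constants and passing to a further subsequence, $u_k\wk w$ in $H^1(A'';\R^3)$. Let $\psi\in C_c^\infty(A'';[0,1])$ equal $1$ on $A'$, and set $v_k\coloneqq\psi w+(1-\psi)u_k$. Then
\begin{align*}
\int_{A_k}g(x,\nabla v_k)\le{}&\int_{A'}g(x,\nabla w)+c\int_{A_k\setminus A'}(1+|\nabla u_k|^2)\\
&+c\int_{\operatorname{supp}\psi\setminus A'}|\nabla w|^2+c\int_{A''}|\nabla\psi|^2|u_k-w|^2.
\end{align*}
We choose $\psi$ so that the third term is less than $\eta/2$. The fourth term tends to zero. By Proposition~\ref{intrep}(a), the first is at most $\cG_k(u_k,R_k,A_k)+\eta/4$ for large $k$. Thus $v_k$ satisfies \eqref{block}, a contradiction.

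\emph{Step 3: lower bound.} For a cube $B\subset\Omega$, let $g^B$ be the periodic extension of $g|_{B\times\matr}$. We show that for all dyadic $A$ and all $F$
\begin{equation}\label{low}
\liminf_k\,(g^{A_k})_\#(F)\le G_\ho(F,z_A).
\end{equation}
Extend $P_k|_{A_k}$ periodically. After rescaling, $G_\#(F,P_k^A)$ is the infimum of the mean value of the integrand of $\cG_k(Fx+u,R,\cdot)$, over the pairs $(u,R)$ whose period is a multiple of the side of $A_k$. Let $(u_k,R_k)$ attain it up to $o(1)$, and set $w_k\coloneqq Fx+u_k$. Keeping $R_k$ fixed and applying Lemma~\ref{pert}(b) to the elastic integrand, we may assume along a subsequence that
\begin{equation}\label{ui}
\sup_k\M\big[|\nabla w_k|^21_{\{|\nabla w_k|>\lambda\}}\big]\to0\quad\text{as }\lambda\to\infty.
\end{equation}

Divide a period of $(u_k,R_k)$ into translates of $A_k$. The translations belong to $\eps_k\Z^3$, so they preserve the coefficients as well as the extension of $P_k$. Call a translate \emph{good} if the integral of $|\nabla w_k|^2$ over it is at most $\Lambda$. The proportion of the other translates is at most $c(1+|F|^2)|A|/\Lambda$. On each good translate we replace $w_k$ by the map given by Step 2, and on the others we keep $w_k$. Traces are unchanged, so we obtain a competitor for $(g^{A_k})_\#(F)$. Hence, for large $k$,
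\[
(g^{A_k})_\#(F)\le G_\#(F,P_k^A)+o(1)+\frac\eta{|A_k|}+c\,\M\big[(1+|\nabla w_k|^2)1_{E_k}\big].
\]
Here $E_k$ is the union of the translates that are not good and of all the copies of $A_k\setminus A'$, so that
\[
\M[1_{E_k}]\le c(1+|F|^2)|A|/\Lambda+|A\setminus A'|/|A|.
\]
Let $k\to\infty$, and then $\eta\to0$, $\Lambda\to\infty$, $A'\uparrow A$. By \eqref{ui} we get \eqref{low}.

\emph{Step 4: identification.} For a.e.~$x$, the function $g(x,\cdot)$ is quasiconvex and
\[
\fint_{A_j(x)}\sup_{|F|\le\Lambda}|g(\xi,F)-g(x,F)|\dd\xi\to0\quad\text{for every }\Lambda.
\]
Fix such an $x$ and a matrix $F$. By \eqref{low} there are cubes $B_j\subset A_j(x)$ with $|B_j|\ge|A_j(x)|/2$ and
\[
(g^{B_j})_\#(F)\le G_\ho(F,z_{A_j(x)})+1/j.
\]
Lemma~\ref{pert}(b), applied to $g^{B_j}$ and to the constant integrand $g(x,\cdot)$, shows that the left-hand side tends to $g(x,F)$. Together with \eqref{up}, this gives $G_\ho(F,z_{A_j(x)})\to g(x,F)$. By continuity, $g(x,F)=G_\ho(F,z(x))$. Both $\Gamma$-convergences in Definition~\ref{def:gen} now follow from Proposition~\ref{intrep}.

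\emph{Step 5: Young measure and hardening.} If $\bar\varphi$ is a weak-$*$ cluster point of $\varphi(x/\eps_k,P_k)$, then $\int\varphi\dd\nu_{z_A}=\fint_A\bar\varphi\dd x$ for all dyadic $A$. Differentiation gives $\bar\varphi(x)=\int\varphi\dd\nu_{z(x)}$ a.e.

To prove \eqref{Hlsc}, pass to a subsequence along which the lower limit is a finite limit and $\cH_k(P_k,A)\to h(A)$ for all dyadic $A$. Apply Lemma~\ref{clamp} to $P_k$ on $A_k$ with $\theta=\sqrt{\eps_k}$, rescale, and extend periodically. The resulting patterns are at distance $o(1)$ from $P_k^A$, so they converge to $z_A$ by \eqref{mod}. Therefore $H_\ho(z_A)\le h(A)/|A|$. The nonnegative martingale $h(A_j(x))/|A_j(x)|$ converges a.e., and by lower semicontinuity its limit is at least $H_\ho(z(x))$. Fatou's lemma concludes the proof.
\end{proof}

\begin{lemma}\label{cont}
The functions $W_\ho(\cdot,z)$ and $V_\ho(\cdot,z)$ are quasiconvex for every $z\in Z$. If $z_n\to z$ in measure in $\cZ$, then $\Theta(z_n)\to\Theta(z)$.
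\end{lemma}

\begin{proof}
Apply Theorem~\ref{local} to $P_k=P(x/\eps_k)$ with $P\in\cP$, choosing the sides of $A_k/\eps_k$ to be multiples of the period of $P$. Then $P_k^A=P$, so $G_\ho(\cdot,\iota(P))$ is quasiconvex. The first claim follows by density and continuity.

For the second claim, the measures converge by the continuity of $\nu_z$ in $z$. The $\Gamma$-upper bounds follow from dominated convergence along constant sequences. The $\Gamma$-lower bounds follow from Lemma~\ref{pert}(a), with $f_n=G_\ho(\cdot,z_n(x))$ and $f_n'=G_\ho(\cdot,z(x))$, and from \ref{F2}.
\end{proof}

\subsection{Convergence of evolutions}
We first record some elementary bounds. Suppose that $(y,P)$ satisfies \eqref{S} at time $s$ with $\delta\le1$. Testing with the identity map and $\tilde P=I$, and using Poincar\'e's inequality, we get
\begin{equation}\label{apriori}
\|y\|_{H^1}+|\cE_\eps(s,y,P)|\le c.
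\end{equation}
The same bound holds for stable states of $(\cE,\cD)$. Competitors whose energy at time $t$ is below that of $(y,P)$ are also bounded in $H^1$. Therefore
\begin{equation}\label{shift}
(y,P)\text{ satisfies \eqref{S} at any time $t$ with tolerance }\delta+c|t-s|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
\emph{Step 1: construction of $z$.} By \eqref{apriori} and \eqref{E}, the nondecreasing functions $\Diss_k(P_k;\cdot)$ are uniformly bounded. By Helly's theorem they converge pointwise, along a subsequence, to a function $\Delta$. Let $S\subset[0,T]$ be a countable dense set containing $0$, $T$, and the discontinuities of $\Delta$.

For $s<s'$, let $\mu^k_{s,s'}(A)$ be the total variation of $P_k$ on $[s,s']$ with respect to $\cD_k(\cdot,\cdot,A)$. The sums that define it increase under refinement, so it is additive in $A$. Along a further subsequence,
\[
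\mu^k_{s,s'}(A)\to\mu_{s,s'}(A),\qquad P_k^A(s)\to z_A(s),
\]
for all dyadic $A$ and all $s,s'\in S$. The nonnegative martingales $\mu_{s,s'}(A_j(x))/|A_j(x)|$ converge a.e.~to functions $d_{s,s'}$, which increase with the interval $[s,s']$. We have
\begin{equation}\label{mass}
\mu_{s,s'}(A)\le\Delta(s')-\Delta(s),\qquad\int_\Omega d_{s,s'}\dd x\le\Delta(s')-\Delta(s).
\end{equation}
Moreover, whenever $s\le t\le t'\le s'$,
\begin{equation}\label{Dk}
D_\#\big(P_k^A(t),P_k^A(t')\big)\le\mu^k_{s,s'}(A)/|A_k|.
\end{equation}
We apply \ref{F3} in the compact metrizable space $Z^S$. This gives maps $z(s)\in\cZ$, $s\in S$, such that for a.e.~$x$ there is a single sequence $j_i=j_i(x)\to\infty$ with
\begin{equation}\label{tang}
z_{A_{j_i}(x)}(s)\to z(s,x)\quad\text{for all }s\in S.
\end{equation}

Now let $t\notin S$, and choose $s_n\uparrow t$ and $s_n'\downarrow t$ in $S$. By \eqref{mass}, $\mu_{s_n,s_n'}(A)\to0$ for every $A$, and $d_{s_n,s_n'}\to0$ a.e. By \eqref{Dk} and \eqref{mod}, $\{\iota(P_k^A(t))\}_k$ is a Cauchy sequence; let $z_A(t)$ be its limit. Passing to the limit in \eqref{Dk}, we obtain
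\begin{equation}\label{DA}
D_\ho(z_A(t),z_A(t'))\le\mu_{s,s'}(A)/|A|\quad\text{for all }s\le t\le t'\le s'\text{ with }s,s'\in S.
\end{equation}
In particular, for $t\notin S$ and a.e.~$x$,
\[
\limsup_i\rho\big(z_{A_{j_i}(x)}(s_n),z_{A_{j_i}(x)}(t)\big)\le\omega\big(d_{s_n,s'_n}(x)\big)\to0.
\]
Hence $z(t,x)\coloneqq\lim_nz(s_n,x)$ exists a.e., and \eqref{tang} holds at $t$ as well.

Theorem~\ref{local} now shows that, for every $t$, $P_k(t)$ generates $z(t)$ and \eqref{Hlsc} holds. If $P_k(0)\equiv I$, then $z_A(0)=\iota(I)$ for all $A$, and so $z(0)\equiv\iota(I)$. By \eqref{DA}, \eqref{tang} and lower semicontinuity, $D_\ho(z(t,x),z(t',x))\le d_{s,s'}(x)$ a.e. Using \eqref{mass} and the choice of $S$, we get $\cD(z(t),z(t'))\le\Delta(t')-\Delta(t)$ for $t<t'$. Thus
\begin{equation}\label{DissD}
\Diss(z;t)\le\Delta(t).
\end{equation}

\emph{Step 2: stability and convergence of the energies.} As in \cite{DFT}, we select the deformation so as to control the power of the load. By \eqref{apriori} and \ref{F3}, there is a measurable $y\colon[0,T]\to\cY$ such that $y(t)$ is a weak cluster point of $\{y_k(t)\}$ and
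\begin{equation}\label{power}
\langle\dot\ell(t),y(t)\rangle=\liminf_k\langle\dot\ell(t),y_k(t)\rangle.
\end{equation}
Fix $t$. Taking $\tilde P=P_k(t)$ in \eqref{S}, we see that $y_k(t)$ is an almost minimizer of $\cW_k(\cdot,P_k(t))-\langle\ell(t),\cdot\rangle$. By \ref{F1}, along the whole sequence,
\begin{equation}\label{elconv}
\cW_k(y_k(t),P_k(t))-\langle\ell(t),y_k(t)\rangle\to\cW(y(t),z(t))-\langle\ell(t),y(t)\rangle.
\end{equation}
We combine this with \eqref{Hlsc}, with \eqref{S}, and with the $\Gamma$-convergence of $\cV_k(\cdot,P_k(t))$. For every $(\tilde y,\tilde z)\in\cY\times\cZ$ we find
\begin{align*}
\cE(t,y(t),z(t))&\le\liminf_k\cE_k(t,y_k(t),P_k(t))\le\limsup_k\cE_k(t,y_k(t),P_k(t))\\
&\le\cV(\tilde y,z(t))-\langle\ell(t),\tilde y\rangle\le\cE(t,\tilde y,\tilde z)+\cD(z(t),\tilde z).
\end{align*}
This proves stability. The choice $(\tilde y,\tilde z)=(y(t),z(t))$ gives the convergence of the energies.

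\emph{Step 3: energy balance.} Set $e(t)\coloneqq\cE(t,y(t),z(t))+\Diss(z;t)$. From \eqref{DissD}, \eqref{E}, \eqref{power} and Fatou's lemma,
\begin{equation}\label{upper}
e(t)\le\cE(t,y(t),z(t))+\Delta(t)\le e(0)-\int_0^t\langle\dot\ell,y\rangle\dd s.
\end{equation}
For $s<t$, stability at $s$ tested with $(y(t),z(t))$ gives
\[
e(t)-e(s)\ge-\langle\ell(t)-\ell(s),y(t)\rangle\ge-c(t-s).
\]
So $e(t)+ct$ is nondecreasing and $\dot e\ge-\langle\dot\ell,y\rangle$ a.e. It follows that $e(t)-e(0)\ge-\int_0^t\langle\dot\ell,y\rangle\dd s$. Both inequalities in \eqref{upper} are therefore equalities. This is the energy balance, and it also shows that $\Delta=\Diss(z;\cdot)$.
\end{proof}

\subsection{Approximation of the homogenized evolutions}
Property (b) of Theorem~\ref{state} allows us to realize any finite history with a single sequence of microstructures.

\begin{proposition}\label{chain}
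Let $z_0,\dots,z_L\in\cZ$ with $\cH(z_i)<+\infty$. There are $P_{k,i}\in L^\infty(\Omega;K)$ such that $\{P_{k,i}\}_k$ generates $z_i$ and
\[
\cH_k(P_{k,i})\to\cH(z_i),\qquad\cD_k(P_{k,i-1},P_{k,i})\to\cD(z_{i-1},z_i).
\]
If $z_0\equiv\iota(I)$, we can take $P_{k,0}\equiv I$.
\end{proposition}

\begin{proof}
To a tuple $\mathbf R=(R_0,\dots,R_L)$ of patterns with finite $H_\#$ we associate
\[
\Xi(\mathbf R)\coloneqq\big((\iota(R_i))_i,\ (H_\#(R_i))_i,\ (D_\#(R_{i-1},R_i))_i\big)\in Z^{L+1}\times\R^{2L+1}.
\]
Applying Theorem~\ref{state}(b) successively, we see that for a.e.~$x$ the point
\[
\xi(x)\coloneqq\big((z_i(x))_i,\ (H_\ho(z_i(x)))_i,\ (D_\ho(z_{i-1}(x),z_i(x)))_i\big)
\]
lies in the closure of the range of $\Xi$. The map $\xi$ is measurable, takes values in a separable metric space, and has integrable real components. It is therefore an $L^1$-limit of maps $\Xi(\mathbf R^n(x))$, where $\mathbf R^n$ is constant on each of finitely many disjoint dyadic cubes and equals $(I,\dots,I)$ elsewhere.

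Fix $n$. On each of these cubes $B$, where $\mathbf R^n=(R_0,\dots,R_L)$, set
\[
P^n_{k,i}(x)\coloneqq\gamma\big(\min\{1,\dist(x,\partial B)/\eps_k\},R_i(x/\eps_k)\big)
\]
if $\kappa>0$, and $P^n_{k,i}(x)\coloneqq R_i(x/\eps_k)$ if $\kappa=0$. Elsewhere set $P^n_{k,i}\coloneqq I$. The boundary layers meet $O(\eps_k^{-2})$ periods, each of which carries energy $O(\eps_k^3)$. Hence, as $k\to\infty$,
\[
\cH_k(P_{k,i}^n)\to\int_\Omega H_\#(R_i^n(x))\dd x,\qquad\cD_k(P^n_{k,i-1},P^n_{k,i})\to\int_\Omega D_\#(R^n_{i-1}(x),R^n_i(x))\dd x.
\]
Choose the sides of the cubes $A_k/\eps_k$ to be multiples of all the periods involved. If $\mathbf R^n$ is constant on a dyadic cube $A$, then $(P^n_{k,i})^A$ converges to the corresponding $\iota(R_i)$, by \eqref{mod}. For the remaining cubes, convergence holds along a further subsequence of any subsequence. Theorem~\ref{local} thus shows that $\{P^n_{k,i}\}_k$ generates $z_i^n\coloneqq\iota(R^n_i(\cdot))$.

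By Lemma~\ref{cont}, $\Theta(z_i^n)\to\Theta(z_i)$, and a diagonal argument concludes the proof. If $z_0\equiv\iota(I)$, Remark~\ref{rem:V} allows us to use only tuples with $R_0=I$, and we set $P^n_{k,0}\equiv I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
\emph{Step 1: choice of partitions.} Set $\Delta\coloneqq\Diss(z;\cdot)$. By Lusin's theorem there are compact sets $C_n$, increasing to a set of full measure in $[0,T]$, on which $y$ is continuous. Take a partition of $[0,T]$ that contains the first $n$ discontinuities of $\Delta$. We require its mesh to be at most $1/n$, and so small that $y$ oscillates by at most $1/n$ on the part of $C_n$ in each interval. In each interval that meets $C_n$, add the first point of $C_n$. Call the result $\Pi_n$, and let $\pi_n(t)\coloneqq\max\{s\in\Pi_n:s\le t\}$.

If $t\in C_n$, then $\pi_n(t)\in C_n$. So $y(\pi_n(t))\to y(t)$ in $H^1$ for a.e.~$t$, and by \eqref{apriori}
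\[
\eta_n\coloneqq\int_0^T\|y\circ\pi_n-y\|_{H^1}\dd t\to0.
\]
For every $t$ we have $\Delta(\pi_n(t))\to\Delta(t)$. By \eqref{mod}, $z(\pi_n(t))\to z(t)$ in measure. By the energy balance, the energy of $(y,z)$ at time $\pi_n(t)$ converges to that at time $t$. Finally, $\Diss(z\circ\pi_n;t)\le\Delta(t)$, and the lower semicontinuity of $\cD$ gives $\Diss(z\circ\pi_n;t)\to\Delta(t)$.

\emph{Step 2: a fixed partition.} Let $\Pi_n=\{t_0<\dots<t_L\}$. Apply Proposition~\ref{chain} to $z_i=z(t_i)$, and let $y_{k,i}\wk y(t_i)$ be a recovery sequence for $\cW_k(\cdot,P_{k,i})$. Set $(y_k^n,P_k^n)(t)\coloneqq(y_{k,i},P_{k,i})$ when $\pi_n(t)=t_i$. As $k\to\infty$,
\[
\cE_k(t_i,y_{k,i},P_{k,i})\to\cE(t_i,y(t_i),z_i).
\]
By \ref{F1}, by \eqref{Vmin}, and by the stability of $(y(t_i),z_i)$,
\[
\inf_{\tilde y\in\cY}\big[\cV_k(\tilde y,P_{k,i})-\langle\ell(t_i),\tilde y\rangle\big]\to\min_{\tilde y\in\cY}\big[\cV(\tilde y,z_i)-\langle\ell(t_i),\tilde y\rangle\big]=\cE(t_i,y(t_i),z_i).
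\]
So \eqref{S} holds at the nodes with tolerance $o(1)$. By \eqref{shift}, it holds at all times with tolerance $o(1)+c/n$.

Next, consider the defect in the energy inequality,
\[
\cE_k(t,y^n_k(t),P^n_k(t))+\Diss_k(P^n_k;t)-\cE_k(0,y_{k,0},P_{k,0})+\int_0^t\langle\dot\ell,y_k^n\rangle\dd s.
\]
It is constant on each $[t_i,t_{i+1})$. At $t_i$ it converges to
\[
\cE(t_i,y(t_i),z_i)+\Diss(z\circ\pi_n;t_i)-\cE(0,y(0),z_0)+\int_0^{t_i}\langle\dot\ell,y\circ\pi_n\rangle\dd s\le c\,\eta_n,
\]
where we used the energy balance of $(y,z)$. Hence, for large $k$, $(y_k^n,P_k^n)$ is a $c(1/n+\eta_n)$-solution.

\emph{Step 3: diagonalization.} Let $n=n(k)\to\infty$ so slowly that the last assertion holds and that, at every node of $\Pi_{n}$, the following errors are at most $1/n$: the distance between $\Theta_k(P_{k,i})$ and $\Theta(z_i)$, the $L^2$-distance between $y_{k,i}$ and $y(t_i)$, the difference of the energies, and $|\Diss_k(P^n_k;t_i)-\Diss(z\circ\pi_n;t_i)|$. Set $(y_k,P_k)\coloneqq(y_k^{n(k)},P_k^{n(k)})$. Step 1, Lemma~\ref{cont} and \eqref{apriori} then give \eqref{conv} for every $t$, and $y_k(t)\wk y(t)$ for a.e.~$t$.
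\end{proof}

\subsection{Existence and convergence of the stresses}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) The constant sequence $P_{k,0}\equiv I$ generates $\iota(I)$, and $\cH_k(I)\to\cH(\iota(I))$ by Remark~\ref{rem:V}. Let $y_{k,0}\wk y_0$ be a recovery sequence for $\cW_k(\cdot,I)$. As in Step 2 above, $(y_{k,0},I)$ satisfies \eqref{S} at $t=0$ with tolerance $o(1)$.

For $t_i=iT/k$, $1\le i\le k$, choose $(y_{k,i},P_{k,i})$ that minimizes
\[
(\tilde y,\tilde P)\mapsto\cE_k(t_i,\tilde y,\tilde P)+\cD_k(P_{k,i-1},\tilde P)
\]
up to $k^{-2}$. By the triangle inequality, this pair satisfies \eqref{S} at $t_i$ with tolerance $k^{-2}$. Testing with the previous pair and summing over $i$, we obtain \eqref{E} with tolerance $1/k$ for the right-continuous piecewise constant interpolant. By \eqref{shift}, the interpolants are $\delta_k$-solutions with $\delta_k\to0$, and Theorem~\ref{main}(i) applies.

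(ii) We drop $t$ from the notation. The stresses $\Sigma_k$ are bounded in $L^2$; let $\Sigma$ be a weak cluster point. By \eqref{elconv}, $\cW_k(y_k,P_k)\to\cW(y,z)$. Theorem~\ref{local} gives the lower bound on a dyadic cube $A$ and on $\Omega\setminus\overline A$, so $\cW_k(y_k,P_k,A)\to\int_AW_\ho(\nabla y,z)\dd x$. For $E\in\matr$,
\[
\cW_k(y_k+Ex,P_k,A)\le\cW_k(y_k,P_k,A)+\int_A\Sigma_k:E\dd x+c|E|^2|A|.
\]
Pass to the limit, using the lower bound again on the left, and differentiate in $A$. For a.e.~$x$ and all $E$ we get
\[
f_x(E)\coloneqq W_\ho(\nabla y(x)+E,z(x))-W_\ho(\nabla y(x),z(x))-\Sigma(x):E\le c|E|^2.
\]
By Lemma~\ref{cont}, $f_x$ is separately convex. Following \cite{BKK}, we average over the $2^9$ sign changes of the entries of $E$ and obtain
\[
0=2^9f_x(0)\le f_x(E)+(2^9-1)c|E|^2.
\]
Thus $f_x(E)=O(|E|^2)$, that is, $\Sigma(x)=\partial_FW_\ho(\nabla y(x),z(x))$. Since the cluster point is unique, $\Sigma_k\wk\Sigma$.
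\end{proof}

\end{document}
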